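# Kissing polytopes: a short proof and the true order of magnitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deza, Onn, Pokutta and Pournin bounded from below and above the smallest distance $\varepsilon(d,k)$ between two disjoint lattice polytopes in $[0,k]^d$. We prove stronger forms of both bounds in a few lines each. The lower bound comes from "volume equals base times height", and the upper bound from the subtraction $1000-0999=1$. A separate one-page argument shows that $\varepsilon(d,k)^{-1/(d-1)}$ lies between $k\sqrt d/4$ and $k\sqrt d$ for all $d\ge2$ and $k\ge1$.

## 1. Introduction

A *lattice $(d,k)$-polytope* is the convex hull of a nonempty subset of $\{0,1,\dots,k\}^d$. Let $\varepsilon(d,k)$ be the smallest Euclidean distance between two disjoint lattice $(d,k)$-polytopes.

### Known results

The main results of Deza, Onn, Pokutta and Pournin [2] are a lower bound and an upper bound. The lower bound (Theorems 1.1 and 2.3, in the arXiv numbering) is

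$$\varepsilon(d,k)\ \ge\ \frac1{k^{2d-1}d^{3d/2}}\ \ge\ \frac1{(kd)^{2d}}.\tag{1}$$

The upper bound (Theorem 3.2) says that, for fixed $k$ and $\alpha\in(0,1)$ and all large $d$,

$$\varepsilon(d,k)\ \le\ \frac1{k^{d^\alpha}\,d^{(1-\alpha)d^\alpha}}.\tag{2}$$

The case $\alpha=1/2$ is their Theorem 1.2, namely $\varepsilon(d,k)\le(k\sqrt d)^{-\sqrt d}$. They deduce (2) from their Theorem 3.1: for integers $\delta\ge4$ and $\sigma\ge1$,

$$\varepsilon\bigl(\delta(\sigma+1),k\bigr)\ \le\ \frac{\sqrt{\delta\sigma}}{(k(\delta-1))^{\sigma}}.\tag{3}$$

Deza and Pournin [3, Theorem 1.2] improved (1) to

$$\varepsilon(d,k)\ \ge\ \frac1{k^{d-1}d^{d/2}},\tag{4}$$

which is the best general lower bound that I know of.

There is also a second route to an upper bound. Alon and Vũ [1], extending a construction of Håstad [4], built very flat $0/1$-simplices. Rademacher and Shu [5, §3.2] observed that these have small facial distance, which gives

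$$\varepsilon(d,1)\ \le\ 4^{d+o(d)}\,d^{-d/2}.\tag{5}$$

Since $\varepsilon(d,k)\le\varepsilon(d,1)$, this implies (2) for each fixed $k$. However, it rests on the whole Håstad–Alon–Vũ construction and gives no decay in $k$.

### What is new

The main contribution is a very short proof of the following theorem.

**Theorem 1.** *For all integers $d\ge2$ and $k\ge1$,*

$$\frac1{(k\sqrt d)^{\,d-1}}\ \le\ \varepsilon(d,k)\ \le\ \frac1{(k+1)^{\lfloor d/2\rfloor-1}}.$$

The case $d=1$ is trivial, since $\varepsilon(1,k)=1$. Section 2 contains the entire proof. Section 3 checks that Theorem 1 implies (1)–(4), with a threshold for $d$ in (2) that does not depend on $k$. It also recovers the facial distance bounds of [2] and compares the proofs.

Section 4 is not needed for any of this. It shows that the lower bound is optimal up to a factor $4^{d-1}$.

**Theorem 2.** *For all integers $d,k\ge1$, some $d$-dimensional lattice simplex in $[0,k]^d$ has two disjoint faces at distance at most $\bigl(4/(k\sqrt d)\bigr)^{d-1}$. Hence*

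$$\Bigl(\frac1{k\sqrt d}\Bigr)^{d-1}\ \le\ \varepsilon(d,k)\ \le\ \Bigl(\frac4{k\sqrt d}\Bigr)^{d-1}.$$

For $k=1$ this reproves (5). To my knowledge, the matching dependence on $d$ and $k$ together is new. None of the proofs uses a result from the references.

## 2. Proof of Theorem 1

### The lower bound

Let $P,Q$ be disjoint lattice $(d,k)$-polytopes, let $p\in P$ and $q\in Q$ be closest points, and put $z=p-q\neq0$. Write $p$ as a convex combination, with positive weights, of a set $S$ of vertices of $P$. Do the same for $q$ with a set $T$ of vertices of $Q$. Let $W$ be the linear span of
$$D=(S-S)\cup(T-T).$$

If $w\in D$, then shifting a little weight between two vertices shows that $z+tw\in P-Q$ for all small $t$ of either sign. Since $z$ is a shortest vector of $P-Q$, we get $z\perp W$. In particular $r=\dim W\le d-1$.

Choose a basis $w_1,\dots,w_r\in D$ of $W$, and any $w_0\in S-T$. Then $w_0-z\in W$, so $\|z\|$ is the height of $w_0$ above $W$. The volume of a parallelepiped is base times height, and is at most the product of its edge lengths. Thus

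$$0<\operatorname{vol}(w_0,\dots,w_r)=\|z\|\operatorname{vol}(w_1,\dots,w_r)\le\|z\|\,(k\sqrt d)^{d-1},$$

where the base has volume $1$ if $r=0$. But $\operatorname{vol}(w_0,\dots,w_r)^2=\det(w_i\cdot w_j)$ is an integer, so it is at least $1$. Hence $\|z\|\ge(k\sqrt d)^{1-d}$. ∎

### The upper bound

Put $n=\lfloor d/2\rfloor$ and $b=k+1$. We work in $\mathbb R^n\times\mathbb R^n$, appending a zero coordinate if $d$ is odd. Consider the lattice $(d,k)$-polytopes

$$P=\{(x,x):x\in[0,k]^n\},\qquad Q=\operatorname{conv}\{q_1,\dots,q_n\},$$

where

$$q_i=\bigl(e_i,\ k(e_1+\dots+e_{i-1})\bigr).$$

The two halves of $q_i$ are the base-$b$ digits of $b^{i-1}$ and of $b^{i-1}-1$, like $1000$ and $0999$. So the linear form
$$f(x,y)=\sum_{j=1}^n b^{j-1}(x_j-y_j)$$
equals $1$ on $Q$. It equals $0$ on $P$, so $P$ and $Q$ are disjoint.

Put $\lambda_i=kb^{-i}=b^{1-i}-b^{-i}$ for $i<n$, and $\lambda_n=b^{1-n}$. Telescoping gives $\sum_{i>j}\lambda_i=b^{-j}$ for $0\le j<n$. In particular the weights sum to $1$, so $(x,y)=\sum_i\lambda_iq_i$ lies in $Q$. For $1\le j<n$,

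$$y_j=k\sum_{i>j}\lambda_i=kb^{-j}=\lambda_j=x_j,$$

while $y_n=0$ and $x_n=b^{1-n}$. So $(x,y)\in Q$ is at distance $b^{1-n}$ from $(x,x)\in P$. ∎

The form $f$ compares two $n$-digit numbers. It is classical in circuit complexity that comparison of binary numbers needs exponentially large weights in a threshold gate (see [6]). The construction above is a geometric, base-$(k+1)$ version of that fact.

## 3. Recovering the earlier statements

Keep $n=\lfloor d/2\rfloor$.

**Bounds (1) and (4).** These follow from
$$(k\sqrt d)^{d-1}\le k^{d-1}d^{d/2}\le k^{2d-1}d^{3d/2}.$$

**Bound (2).** For all $d$ beyond a threshold depending only on $\alpha$, we have $n-1\ge d^\alpha+(1-\alpha)d^\alpha\log_2d$. Then
$$(k+1)^{n-1}\ \ge\ k^{d^\alpha}\,2^{\,n-1-d^\alpha}\ \ge\ k^{d^\alpha}d^{(1-\alpha)d^\alpha}.$$

**Bound (3).** Let $d=\delta(\sigma+1)$ with $\delta\ge4$. Then $n-1\ge\delta\sigma/2$. Since $(k+1)^2\ge4k$, we also have $(k+1)^{\delta/2}\ge k\,2^{\delta/2}\ge k\delta$. So $\varepsilon(d,k)\le(k\delta)^{-\sigma}$, which is stronger than (3).

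**Facial distance.** For a polytope $R$ of positive dimension, $\Phi(R)$ is the least distance between a nonempty proper face and the convex hull of the vertices outside that face. These two sets are disjoint, so $\Phi(R)\ge\varepsilon(d,k)$ when $R$ is a lattice $(d,k)$-polytope.

Now take $R=\operatorname{conv}(P\cup Q)$, with $P,Q$ from the upper bound. They are the faces $f=0$ and $f=1$ of $R$, and together they contain all its vertices. So $\Phi(R)\le\operatorname{dist}(P,Q)$. Both bounds of Theorem 1 therefore hold for $\min_R\Phi(R)$, which gives [2, Theorem 1.3].

### Comparison of the proofs

All three proofs of a lower bound rest on integrality and Hadamard's inequality, and that idea belongs to the earlier work. In [2], the shortest vector is computed by Cramer's rule and then estimated coordinate by coordinate. In [3], the problem is first reduced to opposite faces of a full-dimensional simplex, using the strict monotonicity of $\varepsilon$ in $d$. A projection formula, a cofactor computation and the Cauchy–Binet formula follow. The proof above needs no reduction, solves no linear system and inverts no matrix. It also gains a factor $\sqrt d$ over (4).

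For the upper bound, [2] also places $P$ and $Q$ on the levels $0$ and $1$ of a linear form with geometrically growing coefficients. That form has alternating signs and blocks of repeated coordinates. Finding two close points then takes a barycenter construction, two auxiliary matrices, three propositions and a long distance computation. Here $P$ is the whole diagonal, so only one point has to be found, and one telescoping sum finds it. The resulting bound is exponentially small in $d$, which (2) is not.

## 4. Proof of Theorem 2

We use the key idea of Håstad [4] and Alon–Vũ [1]: the $\pm1$-valued parity function of $s$ bits, written as a polynomial in those bits, has leading coefficient $\pm2^s$, and such factors can be multiplied along a chain. Two devices shorten the argument and make it work for every $k$. We alternate between even and odd coordinates, so that the vectors we add have disjoint supports. We also choose a sign greedily at each step, so that lower-order terms never need to be estimated.

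**Step 1: monomials and parities.** Index the coordinates of $\mathbb R^d$ by $x\in\{0,\dots,d-1\}$, and write $x=\sum_{t\ge0}x_t2^t$ in binary. For $0\le i<d$, let $B(i)=\{t\ge1:i_t=1\}$. Note that the units digit is left out.

Define $g_i,h_i\in\mathbb Z^d$ to be zero at every $x\not\equiv i\pmod2$. For $x\equiv i\pmod 2$, put

$$g_i(x)=\prod_{t\in B(i)}x_t,\qquad h_i(x)=\prod_{t\in B(i)}(1-2x_t).$$

Let $V_i=\operatorname{span}(g_0,\dots,g_i)$ and $V_{-1}=\{0\}$. We need three facts.

(a) We have $g_i(i)=1$, and $g_i(x)=0$ for $x<i$. So $g_0,\dots,g_{d-1}$ is a basis of $\mathbb R^d$.

(b) Every proper subset of $B(i)$ equals $B(j)$ for some $j<i$ of the same parity as $i$. Expanding the product therefore gives $h_i=(-2)^{|B(i)|}g_i+u_i$ with $u_i\in V_{i-1}$.

(c) The vectors $h_i^\pm=\frac12(g_{i\bmod2}\pm h_i)$ lie in $V_i$, have entries in $\{0,1\}$, and vanish at every $x\not\equiv i\pmod2$. They satisfy $h_i^+-h_i^-=h_i$.

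**Step 2: the simplex.** We construct a basis $v_0,\dots,v_{d-1}\in\{0,1,k\}^d$ together with the linear form $\varphi$ that gives the coefficient of $v_0$ in this basis. Start with $v_0=g_0=h_0$ and $\varphi(v_0)=1$.

Let $1\le i<d$. Suppose that $v_0,\dots,v_{i-1}$ is a basis of $V_{i-1}$ and that $\varphi$ is defined on $V_{i-1}$. Consider the two candidates

$$v_i=g_i+k\,h_{i-1}^{\pm}.$$

The two summands are supported on coordinates of opposite parity, so $v_i\in\{0,1,k\}^d$. By (a) and (c), either candidate extends our basis to a basis of $V_i$. Extend $\varphi$ to $V_i$ by $\varphi(v_i)=0$. Then (b) gives

$$\varphi(h_i)=\varphi(u_i)-(-2)^{|B(i)|}\,k\,\varphi(h_{i-1}^{\pm}).$$

The term $\varphi(u_i)$ is already fixed. So the two possible values of $\varphi(h_i)$ differ by $2^{|B(i)|}k\,|\varphi(h_{i-1})|$, and we can choose the sign so that

$$|\varphi(h_i)|\ \ge\ \frac k2\,2^{|B(i)|}\,|\varphi(h_{i-1})|.$$

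Multiplying these inequalities gives

$$|\varphi(h_{d-1})|\ \ge\ (k/2)^{d-1}\,2^{E},\qquad\text{where } E=\sum_{i=0}^{d-1}|B(i)|.\tag{6}$$

**Step 3: counting digits.** As $i$ runs through $0,1,2,\dots$, the digit $i_t$ alternates between runs of $2^t$ zeros and runs of $2^t$ ones. So $i_t=1$ for at least $(d-2^t)/2$ of the integers $0\le i<d$.

Choose the integer $m\ge1$ with $\tau=2^m/d\in(1,2]$. By concavity, $\log_2\tau\ge\tau-1$, so $m-\tau\ge\log_2d-1$. Therefore

$$E\ \ge\ \sum_{t=1}^{m-1}\frac{d-2^t}2\ =\ \frac d2\,(m-1-\tau)+1\ \ge\ \frac d2\,(\log_2d-2)+1.$$

This says that $2^E\ge\sqrt d\,(\sqrt d/2)^{d-1}$. With (6), it yields

$$|\varphi(h_{d-1})|\ \ge\ \sqrt d\,\bigl(k\sqrt d/4\bigr)^{d-1}.\tag{7}$$

**Step 4: two close faces.** Put $v_d=0$. Then $v_0,\dots,v_d$ are the vertices of a $d$-dimensional lattice simplex in $[0,k]^d$. Write
$$h_{d-1}=\sum_{i=0}^{d}c_iv_i,$$
choosing $c_d$ so that $\sum_ic_i=0$. Here $c_0=\varphi(h_{d-1})$. As in the proof of Radon's theorem, split the vertices by sign:

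$$P=\operatorname{conv}\{v_i:c_i>0\},\qquad Q=\operatorname{conv}\{v_i:c_i<0\}.$$

Let $C=\sum_{c_i>0}c_i=\sum_{c_i<0}|c_i|$, so that $C\ge|c_0|>0$. Then $P$ and $Q$ are nonempty disjoint faces of the simplex, and $h_{d-1}/C\in P-Q$. Since $\|h_{d-1}\|\le\sqrt d$, inequality (7) gives

$$\operatorname{dist}(P,Q)\ \le\ \frac{\sqrt d}{|c_0|}\ \le\ \Bigl(\frac4{k\sqrt d}\Bigr)^{d-1}.$$

Together with the lower bound of Section 2, this proves Theorem 2. ∎
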